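# Triangle-free arrangement groups are combinatorially determined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porter and Suciu proved that the nilpotent quotients of a decomposable arrangement group are determined by the intersection lattice, and asked whether the group itself is. We prove that it is whenever the multiple points form no triangle, with no assumption on the realization. More generally, the group of any triangle-free union of subarrangements is an explicit fibre product of their groups. We also extend the Porter–Suciu theorem to a class of non-decomposable arrangements, and reduce the fibre product description to rank three.

## 1. Introduction

Let $\mathcal A$ be a central arrangement of complex hyperplanes, $G=G(\mathcal A)$ the fundamental group of its complement, and $\Gamma_kG$ the lower central series. We regard flats as subsets of $\mathcal A$ and write $L_2$ for the set of rank-two flats. The holonomy Lie ring $\mathfrak h(\mathcal A)$ is the free Lie ring on $\mathcal A$ modulo the relations $[a,\sum_{c\in X}c]=0$ for $a\in X\in L_2$. The arrangement is *decomposable* if the surjection $\mathfrak h_3(\mathcal A)\to\bigoplus_{X\in L_2}\mathfrak h_3(X)$ is injective.

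### Previous results

In general the intersection lattice does not determine $G$, or even $G/\Gamma_4G$ [Ry]. For decomposable arrangements, Papadima and Suciu [PaS] determined $\operatorname{gr}G$. Löfwall [Lö] extended their decomposition of $\mathfrak h$ from flats to closed subarrangements. The theorem we improve is the following.

**Theorem** (Porter–Suciu [PoS, Theorem 8.8]). *If $\mathcal A$ is decomposable, then $L_{\le2}(\mathcal A)$ determines $G/\Gamma_kG$ for every $k$.*

They leave open whether $G$ itself is determined. Suciu [Su] records that even the residual nilpotence of $G/G''$ is open. The closest results I know for the group itself are these.

- Oka and Sakamoto [OS] treat two arrangements that meet transversally.
- Fan [Fa] treats line arrangements whose graph of multiple points has no cycle.
- Eliyahu, Garber and Teicher [EGT] treat real arrangements whose graph is a disjoint union of cycles, with at most two multiple points on each line.
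- Cohen, Falk and Randell [CFR] describe the image of $G\to\prod_XG(X)$. Their criterion for injectivity needs a suitable system of meridians and commutator relations among them, to be checked in each example.
- Cohen and Falk [CF] prove injectivity for graphic arrangements of $K_4$-free graphs, with an extension to graphs whose $4$-cliques share at most one edge.
- Randell's isotopy theorem [Ra] applies when the realization space is connected.

### Results

A *block system* $\mathfrak B$ on $\mathcal A$ is a family of subsets of size at least two, called blocks, such that any two hyperplanes lie in exactly one block and every rank-two flat is contained in a block. The finest block system is $L_2$.

Two distinct hyperplanes are *adjacent* if their common block has at least three elements. A *triangle* is a set of three pairwise adjacent hyperplanes not contained in one block. We call $\mathcal A$ *triangle-free* if $L_2$ has no triangle. For a line arrangement, this means that no three lines form a triangle whose vertices all have multiplicity at least three.

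For any block system put
$$\Lambda(\mathfrak B)=\Big\{(v,(g_B))\in\mathbb Z^{\mathcal A}\times\prod_{B\in\mathfrak B}G(B)\ :\ \operatorname{ab}(g_B)=v|_B\text{ for all }B\Big\},$$
$$\mathfrak n(\mathfrak B)=\ker\Big(\mathfrak h_3(\mathcal A)\to\bigoplus_{B\in\mathfrak B}\mathfrak h_3(B)\Big).$$
Abelianization and the deletion maps $\rho_B:G\to G(B)$ define a homomorphism $\rho:G\to\Lambda(\mathfrak B)$. Let $K=\ker\rho$.

**Theorem A.** *If $\mathfrak B$ has no triangle, then $\rho:G\to\Lambda(\mathfrak B)$ is an isomorphism.*

The blocks are arbitrary arrangements. They may form any number of cycles of length four or more.

**Theorem B.** *For every block system, $\rho$ is surjective and $K/[K,G]\cong\mathfrak n(\mathfrak B)$. The map $\rho$ induces isomorphisms on all quotients by $\Gamma_k$ if and only if $\mathfrak n(\mathfrak B)=0$. If $\mathfrak n(\mathfrak B)$ is finite, it induces isomorphisms on these quotients modulo torsion.*

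**Theorem C.** *Take $\mathfrak B=L_2$. Then $\rho$ is an isomorphism for $\mathcal A$ if and only if it is one for every rank-three flat of $\mathcal A$.*

Following [NY], call an arrangement *inductively connected* if its hyperplanes can be ordered so that each lies in at most two rank-two flats spanned by its predecessors. Pencils and arrangements of at most seven hyperplanes have this property.

**Corollary D.**

1. *Suppose $\mathcal A$ has a block system $\mathfrak B$ with inductively connected blocks, and $L_{\le2}(\mathcal A')\cong L_{\le2}(\mathcal A)$. If $\mathfrak n(\mathfrak B)=0$, then $G(\mathcal A)$ and $G(\mathcal A')$ have isomorphic towers of nilpotent quotients. If $\mathfrak B$ has no triangle, then $G(\mathcal A)\cong G(\mathcal A')$.*
2. *Suppose $\mathcal A$ is decomposable and each rank-three flat is triangle-free or has at most six hyperplanes. Then $G\cong\Lambda(L_2)$. In particular, $G$ is determined by the intersection lattice and embeds in a finite product of free groups.*

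The Porter–Suciu theorem is the first assertion of (1) for $\mathfrak B=L_2$. Theorem A is the main new result. Theorem B is a group-theoretic counterpart of the Lie algebra theorems in [PaS, Lö], and its proof borrows their device of eliminating one generator from each block.

I do not settle the Porter–Suciu question for every decomposable arrangement. By Theorems B and C, a positive answer would follow from residual nilpotence for decomposable arrangements of rank three.

## 2. Standard facts

Write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The meridians of a hyperplane $a$ form a conjugacy class in $G$. Let $N_a$ be the normal subgroup they generate. See [OT] for background on (F1) and (F2).

**(F1)** The group $G$ is generated by meridians $m_a$, one for each $a\in\mathcal A$, whose product in a suitable order is central. They give a basis of $G_{\rm ab}=\mathbb Z^{\mathcal A}$. For $B\subset\mathcal A$, the map $\rho_B$ is onto, with kernel $R_B=\prod_{d\notin B}N_d$.

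**(F2)** For a flat $X$, a small ball about a generic point of $\bigcap X$ determines a *local subgroup* $G_X\subset G$, up to conjugacy. It maps isomorphically onto $G(X)$.

If $X\in L_2$, then $G_X\cong F_{|X|-1}\times\mathbb Z$. It is presented by meridians $m'_c$ for $c\in X$, subject to the centrality of their ordered product $z_X$. By Brieskorn's lemma and Hopf's theorem, $H_2(G)$ is generated by the torus classes of the commuting pairs $(m'_c,z_X)$, for $c\in X\in L_2$.

**(F3)** The natural map $\mathfrak h_k(\mathcal A)\to\operatorname{gr}_kG$ is an isomorphism for $k\le3$. For $k=3$ this is [PoS, Theorem 7.3].

Given a block system and $b\in B\in\mathfrak B$, put
$$C_B=\prod_{a\ne c\in B}[N_a,N_c],\qquad W_{B,b}=\prod_{B'\ni b,\ B'\ne B}C_{B'}.$$
These subgroups are normal, and $G'=\prod_BC_B$. By (F1), $G$ is generated by a central element and the $N_c$ with $c\ne a$. Hence
$$[G,N_a]\subset\prod_{B\ni a}C_B.\tag{2.1}$$

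## 3. Proof of Theorem B

**Surjectivity.** Distinct blocks share at most one hyperplane. Thus $\rho_{B'}(C_B)=1$ for $B'\neq B$, while $\rho_B(C_B)=G(B)'$. The image of $\rho$ therefore contains $\prod_BG(B)'$. It also maps onto $\mathbb Z^{\mathcal A}$, so $\rho$ is onto.

Since $\mathfrak h_2(\mathcal A)=\bigoplus_B\mathfrak h_2(B)$, (F3) gives $K\subset\Gamma_3G$. Also $[C_B,R_B]\subset K$.

**A presentation of $\mathfrak n=\mathfrak n(\mathfrak B)$.** The group $\mathfrak h_3(\mathcal A)$ is the quotient of
$$\mathfrak h_2(\mathcal A)\otimes\mathbb Z^{\mathcal A}=\Big(\bigoplus_B\mathfrak h_2(B)\otimes\mathbb Z^B\Big)\oplus\Big(\bigoplus_B\mathfrak h_2(B)\otimes\mathbb Z^{\mathcal A\setminus B}\Big)$$
by the Jacobi elements $[a,b]\otimes d+[b,d]\otimes a+[d,a]\otimes b$, for distinct $a,b,d$. Such an element lies in the first summand if $a,b,d$ lie in one block, and in the second otherwise. So $\mathfrak n$ is the second summand modulo its Jacobi elements.

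**An injection $\tau:\mathfrak n\to K/[K,G]$.** Work modulo $[K,G]$, keeping the same notation, so that $K$ is central.

Let $B'\ne B$. The group $G(B')$ is generated by a central element and the $m_a$ with $a\in B'\setminus B$. Its derived group is normally generated by the commutators of these $m_a$, so $C_{B'}\subset K[R_B,R_B]$. Since $[C_B,R_B]$ is central, the three subgroups lemma gives
$$[C_B,C_{B'}]=1.\tag{3.1}$$

For $d\notin B$, the map $c\mapsto[c,m_d]$ is a homomorphism $C_B\to K$. By (2.1) and (3.1), it is unchanged when $m_d$ is replaced by a conjugate. Its values are central, so it is also invariant under conjugation of $c$. It therefore factors through
$$C_B/(C_B\cap K)[C_B,G]\cong\operatorname{gr}_2G(B)=\mathfrak h_2(B).$$

Thus $[a,b]\otimes d\mapsto[[m_a,m_b],m_d]$ is well defined on the second summand above. The Hall–Witt identity shows that it kills the Jacobi elements, since conjugating the last entry has no effect. We obtain a homomorphism $\tau:\mathfrak n\to K/[K,G]$ with image $\prod_B[C_B,R_B]$.

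The composite of $\tau$ with $K/[K,G]\to\operatorname{gr}_3G=\mathfrak h_3(\mathcal A)$ is the inclusion of $\mathfrak n$. So $\tau$ is injective.

**The map $\tau$ is onto.** Factor out its image as well. Now $K$ is central and $[C_B,R_B]=1$ for all $B$. We must show that $K=1$.

Let $S_B=\langle m_a:a\in B\rangle$. The surjection $S_B\to G(B)$ is an isomorphism on abelianizations. Its kernel $Z$ therefore lies in $S_B'\subset C_B$, hence in $K$, and is central. By the five-term exact sequence, $H_2(G(B))\to Z$ is onto. This map sends the class of a commuting pair to the commutator of lifts, up to inversion. By (F2), to prove $Z=1$ it suffices to lift each local commuting pair to a commuting pair in $S_B$.

Let $X\subset B$ be a rank-two flat, with local meridians $m'_c$. By (2.1) and the inclusion $C_B\subset S_B'K$, we can write
$$m'_c=\xi_cw_c,\qquad \xi_c\in m_cS_B',\quad w_c\in W_{B,c}K.$$
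Then $\xi_c$ lifts $\rho_B(m'_c)$. For $c'\ne c$ in $X$, the element $w_c$ commutes with $\xi_{c'}$ and with $w_{c'}$. This follows from (3.1) and the fact that no block occurring in $W_{B,c}$ contains $c'$.

Fix $a\in X$. Let $\xi$ and $w$ be the products of the $\xi_c$ and of the $w_c$ over $c\ne a$, in cyclic order starting after $a$. Then $z_X=m'_a\,\xi w$, so $m'_a$ commutes with $\xi w$. This relation reads
$$\xi_a\xi\,w_aw=\xi\xi_a\,w_aw.$$
Hence $\xi_a$ and $\xi_a\xi$ are commuting lifts, and $Z=1$.

So $\rho$ maps $S_B'$ isomorphically onto the factor $G(B)'$. The group $S_B'$ is normalized by $m_a$ for $a\in B$ and centralized by the other generators. Consequently $G'=\prod_BS_B'$, and $\rho$ is injective on $G'$. Thus $K=1$, as required.

**Nilpotent quotients.** Return to the original group $G$. If $\mathfrak n=0$, then $K=[K,G]$, so $K\subset\Gamma_kG$ for all $k$. Conversely, the image of $K$ in $\operatorname{gr}_3G$ is $\mathfrak n$, so $K\subset\Gamma_4G$ forces $\mathfrak n=0$.

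The successive quotients of $K\supset[K,G]\supset[[K,G],G]\supset\cdots$ are quotients of the groups $\mathfrak n\otimes G_{\rm ab}^{\otimes j}$. If $\mathfrak n$ is finite, then $K$ has finite image in each $G/\Gamma_kG$. This proves the last assertion. ∎

## 4. Commuting meridians

**Proposition 4.1.** *Let a simple graph on $\mathcal A$ be given, and write $a\perp d$ when $a,d$ are distinct and not adjacent. Assume:*

- **(P1)** *any two members of a rank-two flat of size at least three are adjacent;*
- **(P2)** *if $a\perp d$, then any two distinct common neighbours $b,c$ of $a$ and $d$ satisfy $b\perp c$.*

*Then $[N_a,N_d]=1$ whenever $a\perp d$.*

We take a shortest path joining two meridians that violate the conclusion, and shorten it. The strategy is in the spirit of Kelly's minimal-distance proof of the Sylvester–Gallai theorem.

### 4.1. Coordinates

By Zariski's theorem on generic sections, we may regard $\mathcal A$ as an arrangement of lines $L_a\subset\mathbb P^2$ whose singular points correspond to $L_2$. Then $G=\pi_1(M)$, where $M$ is the complement of $\mathcal L=\bigcup L_a$ in $\mathbb C^2=\mathbb P^2\setminus L_\infty$, for a generic line $L_\infty$.

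Choose $O\in L_\infty$ as the vertical direction. Each $L_a$ is the graph of a function $y_a(x)=s_ax+r_a$, and the slopes $s_a$ are distinct. For a generic flag $(O,L_\infty)$ the following hold.

- **(G1)** Each vertical fibre contains at most one singular point.
- **(G2)** In a fibre containing a singular point, no three distinct points of $\mathcal L$ lie on a real line.
- **(G3)** $|s_a-s_b|\ne|s_b-s_d|$ for distinct $a,b,d$.

Condition (G1) is clear. The ratios relevant to (G2) and (G3) are cross-ratios of $O$ with three points of $\mathcal L$, taken on the fibre or on $L_\infty$. They are nonconstant rational functions of the flag, because they degenerate when $O$ approaches a suitable one of the three lines. So they are real, or of modulus one, only on nowhere dense sets.

### 4.2. Chains

Let $\widetilde M\to M$ be the universal cover, with deck group $G$. For $p\in\mathcal L\cap\mathbb C^2$, let $X_p$ be the set of lines through $p$. Let $U$ be a convex open neighbourhood of $p$ meeting no other line.

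A *vertex* over $p$ is a component of the preimage of $U\cap M$. Shrinking $U$ does not change the homotopy type of $U\cap M$, so this notion is independent of $U$. The stabilizer $G_v$ of a vertex is a copy of $\pi_1(U\cap M)$.

For $a\in X_p$, the meridians of $L_a$ in $U\cap M$ give the *$a$-meridians at $v$*. They form one conjugacy class of $G_v$. If $|X_p|\le2$, then $G_v$ is abelian and the $a$-meridian at $v$ is unique.

If $p'\in U\cap\mathcal L$, each vertex $v'$ over $p'$ lies in a unique vertex $v$ over $p$. We write $v'\prec v$. Meridians at $v'$ are meridians at $v$. If $p$ is a smooth point of $\mathcal L$, then $v$ and $p'$ determine $v'$.

An *edge over $x$* is a lift of an open straight segment in the fibre $M_x$ whose endpoints lie on $\mathcal L$. It joins two vertices. A *chain over $x$* is an edge path $v_0,e_1,v_1,\dots,e_k,v_k$. Its length is the total Euclidean length of the segments. We write $p_i$ for the point under $v_i$.

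A chain *joins* meridians $\mu$ and $\nu$ if they are meridians at $v_0$ and $v_k$. For $g\in G_{v_i}$, translating the part before $v_i$ by $g$ gives a chain of the same length joining ${}^g\mu$ to $\nu$.

An interior vertex $v_i$ is *straight* if $p_i$ lies strictly between $p_{i-1}$ and $p_{i+1}$ on a real line. Otherwise it is a *corner*.

**Lemma 4.2.**

(a) *Any two meridians are joined by a chain.*

(b) *If $v_i$ is a corner, then for some $g\in G_{v_i}$ there is a chain from $gv_{i-1}$ to $v_{i+1}$ of length less than $|e_i|+|e_{i+1}|$.*

*Proof.* (a) For generic $x$, the map $\pi_1(M_x)\to G$ is onto, so the preimage of $M_x$ is connected. Every meridian occurs at a vertex over $x$. Choose an embedded tree of segments spanning the punctures of $M_x$. Then $M_x$ deformation retracts onto small circles about the punctures together with the parts of the tree outside them. Paths in the preimage of this graph give chains.

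(b) If the three points are collinear, then $p_{i-1}=p_{i+1}$. Some $g\in G_{v_i}$ carries $e_i$ to the reverse of $e_{i+1}$, and we take the empty chain.

Otherwise let $T$ be the closed triangle $p_{i-1}p_ip_{i+1}$, and let $Q$ be the convex hull of $(T\cap\mathcal L)\setminus\{p_i\}$. The side of $Q$ facing $p_i$ is a convex polygonal path from $p_{i-1}$ to $p_{i+1}$, of length less than $|e_i|+|e_{i+1}|$. The region $\overline{T\setminus Q}\setminus\mathcal L$ is a closed disc with finitely many boundary points removed. Lift it so that it contains $e_{i+1}$. Its other side at $v_i$ is $ge_i$ for some $g\in G_{v_i}$, and the rest of its boundary is the required chain. ∎

**Lemma 4.3.** *Every $x_0$ has a neighbourhood $\Delta$ such that the following hold for $x\in\Delta$. Here $v,w$ are vertices over $x_0$, and $v',w'$ are vertices over $x$.*

(a) *If an edge over $x$ with ends on $L_a,L_b$ joins $v'\prec v$ to $w'\prec w$, then a chain of length $|y_a(x_0)-y_b(x_0)|$ joins $v$ to $w$.*

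(b) *An edge from $v$ to $w$ with ends on $L_a,L_b$ deforms to a chain over the segment $[y_a(x),y_b(x)]$, joining some $v'\prec v$ to some $w'\prec w$.*

*Proof.* In the fibre over $x_0$, choose $\delta$ smaller than one tenth of every nonzero distance from a point of $\mathcal L$ to another such point, or to a segment between two such points. Let $\Delta$ be a disc about $x_0$ on which $|y_c(x)-y_c(x_0)|<\delta/10$ for all $c$. For $p=(x_0,y_p)\in\mathcal L$, put $U_p=\Delta\times\{|y-y_p|<\delta\}$. Consider
$$\sigma_x(\theta)=\big(x,(1-\theta)y_a(x)+\theta y_b(x)\big),\qquad 0\le\theta\le1.$$

If $\sigma_{x_0}(\theta)$ is within $\delta/2$ of such a point $p$, then $p$ lies on $\sigma_{x_0}$, and $\sigma_x(\theta)\in U_p$ for all $x\in\Delta$. On the closures of the remaining parameter intervals, $\sigma_x(\theta)\in M$ for all $x\in\Delta$. Lift the homotopy between $\sigma_x$ and $\sigma_{x_0}$ on those intervals.

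In (a), the ends of successive lifted pieces lie in the same component over the intervening $U_p\cap M$, so the pieces give a chain. If the whole segment lies in one $U_p$, then $v=w$. In (b) there is a single lifted piece. Extend it over the two end portions, inserting vertices wherever the segment meets $\mathcal L$. ∎

### 4.3. A shortest bad chain

A *bad chain* is a chain together with an $a$-meridian $\mu$ and a $d$-meridian $\nu$ that it joins, where $a\perp d$ and $[\mu,\nu]\ne1$. Suppose the proposition fails. Bad chains then exist by Lemma 4.2(a). Let $\lambda$ be the infimum of their lengths, over all fibres and all pairs $a\perp d$.

The infimum is attained. Take bad chains over points $x_j$ with lengths tending to $\lambda$, and with $a,d$ fixed. Their lengths are at least $|y_a(x_j)-y_d(x_j)|$, and $s_a\ne s_d$. So we may assume $x_j\to x_0$.

Lemma 4.3(a) turns these chains into bad chains over $x_0$. It multiplies lengths by at most $1+o(1)$, because
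$$|y_b(x_0)-y_c(x_0)|\le(1+o(1))\,|y_b(x_j)-y_c(x_j)|$$
uniformly over the finitely many pairs $b,c$. Only finitely many chain lengths over $x_0$ lie below any given bound. Hence some bad chain has length $\lambda$. We call such chains *minimal*.

We have $\lambda>0$, since by (P1) the local group at $L_a\cap L_d$ is abelian. By definition of $\lambda$:

**(M)** *If $b\perp c$, then a $b$-meridian and a $c$-meridian joined by a chain shorter than $\lambda$ commute.*

Consider any minimal bad chain, over $x_0$, with the notation above. Let $\mathcal C$ be the set of common neighbours of $a$ and $d$. Every line $c\notin\mathcal C$, including $a$ and $d$, satisfies $c\perp a$ or $c\perp d$.

At an interior vertex $v_i$, let $A_i$, $D_i$ and $E_i$ be generated by the $c$-meridians at $v_i$ with $c\perp a$, with $c\perp d$, and with $c\in\mathcal C$, respectively. These subgroups are normal in $G_{v_i}$, and $G_{v_i}=D_iE_iA_i$. By (M), $A_i$ centralizes $\mu$ and $D_i$ centralizes $\nu$.

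**Step 1. Every corner lies on a line of $\mathcal C$.**

Let $v_i$ be a corner. Write the element from Lemma 4.2(b) as $\eta g\alpha$, with $\eta\in D_i$, $g\in E_i$ and $\alpha\in A_i$.

Let $\nu'$ be any $d$-meridian reached from $v_{i+1}$ by a chain no longer than $v_{i+1},\dots,v_k$. Cutting the corner and applying (M) shows that $\nu'$ commutes with ${}^{\eta g\alpha}\mu={}^{\eta g}\mu$. By (M), $\nu'$ also commutes with $\eta$. Therefore
$$[{}^g\mu,\nu']=1\quad\text{for every such }\nu'.\tag{4.1}$$
Taking $\nu'=\nu$ gives $g\ne1$. So $E_i\ne1$, which proves the claim.

**Step 2. There is at most one corner.**

Suppose $v_i$ and $v_j$ are consecutive corners, with $i<j$. The chain is straight between them, so $p_i\ne p_j$. Let $\ell,\ell',\ell''$ be the lengths of the parts before $v_i$, between $v_i$ and $v_j$, and after $v_j$. After reversing the chain if necessary, we may assume $\ell\le\ell''$. If $\ell=\ell''$, we may also assume by (G1) that $p_i$ is a smooth point.

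Take $g\in E_i$ as in (4.1), and take $h\in E_j$ in the same way for the reversed chain. Then ${}^g\mu$ commutes with both $\nu$ and ${}^h\nu$, and $\mu$ commutes with ${}^h\nu$. Hence ${}^h\nu$ commutes with
$$u=\mu^{-1}\cdot{}^g\mu=({}^{\mu^{-1}}g)\,g^{-1}.$$

We show that $u$ commutes with $h$. Let $\beta$ be a $b$-meridian at $v_i$ and $\gamma$ a $c$-meridian at $v_j$, with $b,c\in\mathcal C$. Since $p_i\ne p_j$, we have $b\ne c$. So $b\perp c$ by (P2), and $[\beta,\gamma]=1$ by (M).

Now go backwards from $\mu^{-1}v_i$ to $\mu^{-1}v_0=v_0$, and then forwards to $v_j$. This chain joins ${}^{\mu^{-1}}\beta$ to $\gamma$ and has length $2\ell+\ell'\le\lambda$. If it were bad, it would be minimal and $\ell=\ell''$. Its corner $v_i$ would then lie only on $L_b$. This contradicts Step 1, because $b$ is not a common neighbour of $b$ and $c$.

So $\gamma$ commutes with both $\beta$ and ${}^{\mu^{-1}}\beta$, and it follows that $[u,h]=1$. Since $u$ commutes with ${}^h\nu$, it commutes with $\nu$. So does $\mu={}^g\mu\cdot u^{-1}$, a contradiction.

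**Step 3. Moving the fibre.**

For $c\in X_{p_0}\setminus\{d\}$, define
$$F_c(x)=\begin{cases}|y_c(x)-y_d(x)|&\text{if there is no corner,}\\ |y_c(x)-y_b(x)|+|y_b(x)-y_d(x)|&\text{if there is a corner on }L_b,\ b\in\mathcal C.\end{cases}$$
Then $F_c(x_0)=\lambda$, and $F_c$ is smooth near $x_0$. The gradient of $|y_c-y_b|$ has modulus $|s_c-s_b|$. Since the slopes are distinct and satisfy (G3),
$$\nabla F_c(x_0)\ne0.\tag{4.2}$$

*Case 1: all interior points are smooth, and both ends have multiplicity at most two.*

Deform the edges by Lemma 4.3(b), keeping the ends on $L_a$ and $L_d$. The pieces fit together at the smooth interior points. They still join $\mu$ to $\nu$, because the meridians at the ends are unique.

The new length minus $F_a(x)$ is smooth and nonnegative, and it vanishes at $x_0$. So the new length has the same gradient as $F_a$ at $x_0$. By (4.2) it is less than $\lambda$ for some $x$, contradicting (M).

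In the remaining cases the fibre contains a singular point. By (G2) there are no straight vertices, so $k\le2$.

*Case 2: an end, say $p_0$, has multiplicity at least three.*

Put $X=X_{p_0}$. By (P1) and (P2), $d\notin X$, and all but at most one $c\in X$ satisfy $c\perp d$. The other points of the chain are smooth, by (G1).

Translate $p_0$ to the origin, so that $y_c=s_cx$ for $c\in X$. Write the line through $p_1$ as $y=q+sx$, where $q\ne0$. Then $F_c(x)$ is $|q+(s-s_c)x|$ plus a smooth function independent of $c$. Hence there is $\zeta\in\mathbb C$, independent of $c$, such that
$$F_c(x)=\lambda-|q|\operatorname{Re}\big((s_c-\zeta)x/q\big)+o(|x|).$$
By (4.2), $\zeta\ne s_c$ for every $c\in X$.

Choose a generic $\zeta'$ near $\zeta$ and put $\omega_c=s_c-\zeta'$. Then $\operatorname{Re}((s_c-\zeta)/\omega_c)>0$. The rays $s_c+\mathbb R_{\ge0}\omega_c$ are disjoint and have distinct directions, so they lie in disjoint thin sectors with apexes $s_c$.

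For small $t>0$, put $x_c=tq/\omega_c$. Then $F_c(x_c)<\lambda$. Deform the chain to the fibre over $x_c$, with its initial point on $L_c$. The result joins some $c$-meridian $\mu_c$ at $v_0$ to $\nu$. By (M), $\mu_c$ commutes with $\nu$ whenever $c\perp d$.

We now identify the $\mu_c$. Base the local group $G_{v_0}$ at a point of $e_1$. The slope function $y/x$ induces a surjection
$$G_{v_0}\longrightarrow\pi_1\big(\mathbb P^1\setminus\{s_c:c\in X\},\infty\big)$$
with central kernel. During the deformation, the slopes of points on the first segment have the form
$$s_c+\theta\,(\omega_c/t'+s-s_c),\qquad 0<\theta\le1,\quad 0<t'\le t.$$
For small $t$ these all lie in the sector at $s_c$. So the deformed segment lifts to a single edge. The image of $\mu_c$ is the loop that comes from $\infty$ along the ray, circles $s_c$, and returns.

The rays are disjoint, so any $|X|-1$ of these loops generate the group of the punctured sphere. Thus $S=\langle\mu_c:c\in X,\ c\perp d\rangle$ and a central subgroup generate $G_{v_0}$. In particular $S$ is normal in $G_{v_0}$. It contains $\mu_a$, hence also its conjugate $\mu$. But $S$ centralizes $\nu$, a contradiction.

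*Case 3: $k=2$ and $p_1$ is singular.*

The ends are smooth by (G1), and we may assume $|e_1|\le|e_2|$. Put $X=X_{p_1}$ and
$$\Sigma=\{g\in G_{v_1}:[{}^g\mu,\nu]=1\}.$$
We have $D_1\Sigma A_1=\Sigma$, so $\Sigma$ is a union of cosets of the normal subgroup $D_1A_1$. We show that $\Sigma=G_{v_1}$, which contradicts $1\notin\Sigma$.

Let $b\in X\cap\mathcal C$. By (4.2), we can deform both edges along $L_b$ to a nearby fibre where their total length is less than $\lambda$. Their inner ends are vertices $w,w'\prec v_1$ over the same smooth point of $L_b$. Thus $gw=w'$ for some $g\in G_{v_1}$. Let $\beta$ be the meridian at $w'$. Translating the first piece by $\beta^rg$, for any integer $r$, and applying (M) gives
$$\langle\beta\rangle g\subset\Sigma.\tag{4.3}$$

If $X\cap\mathcal C=\{b\}$, then $\beta$ generates $G_{v_1}/D_1A_1$, and we are done.

Otherwise (P1) and (P2) give $X=\{b,c\}\subset\mathcal C$ with $b\perp c$. The group $G_{v_1}=\langle\beta,\gamma\rangle$ is abelian, where $\gamma$ is the $c$-meridian. By (4.3), $\Sigma$ contains a coset of $\langle\beta\rangle$ and a coset of $\langle\gamma\rangle$. These cosets share an element $g_0$. Put $\mu_0={}^{g_0}\mu$. Then $\nu$ commutes with all ${}^{\beta^r}\mu_0$ and all ${}^{\gamma^n}\mu_0$.

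The chain $\mu_0^{-1}v_1,\ g_0v_0,\ v_1$ joins ${}^{\mu_0^{-1}}\beta$ to $\gamma$ and has length $2|e_1|\le\lambda$. It is not bad, since otherwise it would be a minimal bad chain of the kind excluded in Case 1. Hence
$$u_r=\mu_0^{-1}\cdot{}^{\beta^r}\mu_0=({}^{\mu_0^{-1}}\beta)^r\beta^{-r}$$
commutes with $\gamma$. It also commutes with $\nu$. Therefore ${}^{\gamma^n\beta^r}\mu_0={}^{\gamma^n}\mu_0\cdot u_r$ commutes with $\nu$ for all $n,r$, and $\Sigma=G_{v_1}$.

All three cases are impossible. This proves Proposition 4.1. ∎

## 5. Proof of Theorem A

Use the adjacency relation of $\mathfrak B$. Condition (P1) holds by the definition of a block system. Since there is no triangle,

$$\text{if }|B|\ge3\text{ and }d\notin B,\text{ then }d\text{ is adjacent to at most one member of }B.\tag{5.1}$$

If two common neighbours of $a$ and $d$ were adjacent, (5.1) would put both $a$ and $d$ in their block. So (P2) holds, and $[N_a,N_d]=1$ whenever $a\perp d$.

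If $|B|=2$, it follows that $C_B=1$. If $|B|\ge3$, then $C_B\subset\prod_{a\in B\setminus\{b\}}N_a$ for every $b\in B$. Together with (5.1), this gives
$$[C_B,R_B]=1\quad\text{for every block }B.\tag{5.2}$$
By Section 3, these commutators generate $K/[K,G]$. Hence $K=[K,G]$.

We next show that $[K,G]$ is central. We have $K\subset\prod_BC_B$, and $\rho$ maps the groups $C_B$ into distinct direct factors. So $K$ is the product of the normal subgroups $K_B=K\cap C_B$, and $K_B\subset C_B\cap R_B$.

For $d\notin B$, (5.2) gives $[K_B,N_d]=1$. For $b\in B$,
$$[K_B,N_b]\subset C_B\cap[R_B,N_b]\subset C_B\cap W_{B,b}.$$
By (5.2), $C_B$ is centralized by $m_d$ for $d\notin B$, and $W_{B,b}$ is centralized by $m_a$ for $a\in B\setminus\{b\}$. Their intersection commutes with every generator other than $m_b$, so it is central by (F1).

Therefore $K=[K,G]=[[K,G],G]=1$. Surjectivity of $\rho$ is part of Theorem B. ∎

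## 6. Proof of Theorem C

**Lemma 6.1.** *Let $X\ne\mathcal A$ be a flat. Then $G$ is generated by local subgroups $G_Y$, one for each flat $Y$ covering $X$, all containing the same local subgroup $G_X$.*

*Proof.* Take a generic affine line $z\mapsto\ell(z)$ in $\bigcap X$. It meets the hyperplanes outside $X$ at points $\ell(z_Y)$, one generic point of $\bigcap Y$ for each $Y$ covering $X$. Let $D\subset\mathbb C$ be an open disc containing $0$ and all $z_Y$. Let $W$ be a small ball about $0$ in a linear complement of $\bigcap X$. Let $U$ be the complement of the arrangement in $\ell(D)+W$.

Away from small discs about the $z_Y$, the projection $U\to D$ is a product, and its fibre has group $G_X$. The pieces over the small discs have groups $G_Y$. Join these discs to a base point by a tree. By van Kampen's theorem, the resulting groups $G_Y\supset G_X$ generate $\pi_1U$.

Choose generic $w,w'$ in the linear complement, with $|w|\ll|w'|$. For small $\varepsilon\neq0$, the line $z\mapsto\ell(z)+\varepsilon(w+zw')$ meets the hyperplanes in $|\mathcal A|$ distinct points, all with $z\in D$. By Zariski's theorem, $\pi_1U\to G$ is onto. ∎

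**Lemma 6.2.** *For $\mathfrak B=L_2$, the map $\rho$ is injective if and only if $G_X'$ is normal in $G$ for every $X\in L_2$.*

*Proof.* The group $G_X$ has cyclic image in $G(X')$ for $X'\ne X$. So $\rho$ maps $G_X'$ isomorphically onto the normal factor $G(X)'$. This proves necessity.

Conversely, suppose each $G_X'$ is normal, and put $P=\prod_XG_X'$. Then $\rho$ is injective on $P$. In $G/P$ all rank-two local subgroups are abelian. Lemma 6.1, applied to the flats $\{a\}$, shows that every meridian is central in $G/P$. Thus $P=G'\supset K$, and $K=1$. ∎

Suppose $\rho$ is injective for every rank-three flat. We may assume $\mathcal A$ has rank at least three. For $X\in L_2$, Lemma 6.2 shows that $G_X'$ is normal in each group $G_Y$ of Lemma 6.1. It is therefore normal in $G$, so $\rho$ is injective.

Conversely, normality of $G_X'$ passes to the quotients $G(Y)$. Since $\rho$ is always onto, Theorem C follows. ∎

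## 7. Proof of Corollary D, and examples

**Proof of (1).** Consider the space of labelled line arrangements in $\mathbb P^2$ having the rank-two flats of an inductively connected block. Add the lines in the given order. At each stage the realization space is an open subset of a $\mathbb P^2$-, $\mathbb P^1$- or $\mathbb P^0$-bundle over the previous one. It is therefore irreducible, hence connected.

By Randell's theorem [Ra], corresponding blocks of $\mathcal A$ and $\mathcal A'$ have isomorphic groups, by isomorphisms preserving the labelled meridian classes in homology. So the two fibre products $\Lambda$ are isomorphic. The group $\mathfrak n(\mathfrak B)$ and the absence of triangles depend only on $L_{\le2}$ and $\mathfrak B$. Now apply Theorems B and A to both arrangements.

Arrangements of at most seven hyperplanes are inductively connected for the following reason. A hyperplane lying in three rank-two flats of size at least three requires seven hyperplanes. If all seven had this property, they would form the Fano plane, which has no complex realization.

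**Proof of (2).** The presentation of $\mathfrak n(L_2)$ in Section 3 splits as a direct sum over rank-three flats. So each such flat $Y$ is decomposable. By Theorems A and C, we need only treat a flat $Y$ that has at most six hyperplanes and contains a triangle.

Such a flat consists of the triangle and one more line through each vertex. If the three extra lines are concurrent, then $Y$ is the braid arrangement. That is not decomposable, since its $\mathfrak h_3$ has rank $10$ while the local terms have total rank $8$.

Otherwise $Y$ is the arrangement $X_3$. By an observation of Matei and Suciu, proved in [CFR], its projective group is Stallings' subgroup of $F_2\times F_2\times F_2$. Hence $G(Y)$ is residually nilpotent, and $\rho$ is injective for $Y$ by Theorem B.

Finally, by (F2), $\Lambda(L_2)$ depends only on $L_{\le2}$ and lies in a finite product of free groups. ∎

**Many multiple points on every line.** Take $r\ge3$ and a set $S\subset\mathbb P^1$ of size $k$. In the Segre embedding of $(\mathbb P^1)^r$, take all coordinate lines through points of $S^r$, and project them generically to $\mathbb P^2$. Each line carries exactly $k$ multiple points, all of multiplicity $r$. Three pairwise meeting coordinate lines are concurrent, so there is no triangle. Theorem A gives the group of every complex realization of this configuration.

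**Reflection arrangements.** In types $A$, $D$ and $E$, every rank-three flat has at most six hyperplanes. Corollary D(2) therefore answers the Porter–Suciu question for all decomposable subarrangements of these reflection arrangements. Type $A$ is the $K_4$-free theorem of [CF].

**Non-decomposable arrangements.** Any triangle-free block system consisting of pencils and rank-three braid arrangements satisfies Corollary D(1). If a braid block occurs, the arrangement is not decomposable, so the Porter–Suciu theorem does not apply.

**Alexander invariants.** In Corollary D(2) we have $G'\cong\prod_XG(X)'$, so $G'/G''$ is the direct sum of the local Alexander invariants. Hence the separation hypothesis in Suciu's theorems on characteristic varieties and Milnor fibres [Su, Theorems 1.3 and 1.4] holds for all these arrangements.
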